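\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textsc{Lemma}}
\renewcommand{\qedsymbol}{$\blacksquare$}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of Unique Continuation for the Level Set Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strehlke proved that the ball is the only mean-convex domain whose arrival time agrees to infinite order, at a maximum point, with the arrival time of a ball. We give a short proof. The difference of the two arrival times solves the heat equation exactly along the level sets, and an elementary frequency estimate shows that it cannot vanish to infinite order unless it is zero.
\end{abstract}

\section{Introduction}

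Consider a mean-convex domain $\Omega\subset\mathbb R^{n+1}$, $n\geq1$, that is, a bounded connected open set whose boundary is smooth and mean convex. Under mean curvature flow $\partial\Omega$ sweeps out $\Omega$, and the time $t(x)$ at which it reaches $x$ is called the \emph{arrival time}. This function is the unique viscosity solution of the level set equation
\begin{equation}\label{lse}
|\nabla t|\dv\left(\frac{\nabla t}{|\nabla t|}\right)=-1\quad\text{in }\Omega,\qquad t=0\quad\text{on }\partial\Omega;
\end{equation}
see \cite{CGG91,ES91}. It is continuous on $\overline\Omega$ and positive in $\Omega$.\footnote{A constant cannot touch a viscosity solution of \eqref{lse} from below, so $t$ has no interior minimum.} We use the following basic regularity property, which is part of the main theorem of Colding and Minicozzi \cite{CM16}:
\begin{quote}
(R)\quad \emph{The function $t$ is differentiable in $\Omega$, with locally Lipschitz gradient. On the set where $\nabla t\neq0$ it is smooth and satisfies \eqref{lse} classically.}
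\end{quote}

The ball with center $x_0$ and radius $\sqrt{2nT}$ has arrival time $T-|x-x_0|^2/(2n)$. The purpose of this note is to give a simpler proof of Strehlke's theorem \cite{St20} that this solution is determined by its behavior to infinite order at $x_0$.

\medskip
\begin{theorem}[Strehlke]\label{main}
Let $t$ be the arrival time of a mean-convex domain $\Omega\subset\mathbb R^{n+1}$, with maximum $T=t(x_0)$. Assume that, for each integer $N>2$,
\begin{equation}\label{hyp}
t(x)=T-\frac{|x-x_0|^2}{2n}+O\bigl(|x-x_0|^N\bigr)\qquad\text{as }x\to x_0.
\end{equation}
Then $\Omega$ is the ball with center $x_0$ and radius $\sqrt{2nT}$, and $t(x)=T-|x-x_0|^2/(2n)$ throughout $\Omega$.
\end{theorem}

\emph{Remarks.}

1. The proof in \cite{St20} reduces to convex domains and writes the rescaled flow as a graph over the sphere, using Huisken's convergence theorem \cite{Hu84}. It then combines Sobolev estimates for the nonlinearity with a spectral decomposition. Later proofs apply more generally to compact self-shrinkers.\footnote{For cylindrical singularities see Huang and Zhao \cite{HZ25}.} Martin-Hagemayer and Sesum \cite{MS23}, following Kotschwar's work on Ricci flow, bound a frequency function for the speed of the rescaled flow. Daniels-Holgate and Hershkovits \cite{DH25} bound one for the height of one rescaled flow over another. Both papers use the {\L}ojasiewicz--Simon inequality and finish by citing backward uniqueness for mean curvature flow. Ghosh \cite{Gh25} uses a three-annulus lemma. All of these arguments start from smooth convergence of the rescaled flow.

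2. The proof below is special to the sphere. Beyond (R), which holds for every arrival time and comes from a theorem that \cite{St20} also uses, it needs only first variation formulas, integration by parts and the Cauchy--Schwarz inequality. There is no rescaled flow, linearization, spectral theory or higher derivative estimate. No reduction to convex domains or separate backward uniqueness theorem is needed either, because the estimate that works at $x_0$ also carries the conclusion out to $\partial\Omega$.

3. The frequency method is classical; see Agmon and Nirenberg \cite{AN67}, Poon \cite{Po96}, and Colding and Minicozzi \cite{CM20}. Baldauf and Lee \cite{BL22} developed it for the heat equation along mean curvature flow, under a pointwise bound on the tensor $HA$ (mean curvature times second fundamental form). That paper and \cite{DH25} are the closest to ours in method. It is also well known that $|x|^2+2n\tau$ solves the heat equation along a mean curvature flow with time parameter $\tau$; this is the basis of comparison with spheres \cite{Ec04}. What we add is to apply the frequency method to this particular solution. For it, one integration by parts (Lemma \ref{parts}) replaces the pointwise control of $HA$.

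\section{Proof of Theorem \ref{main}}

Translate so that $x_0=0$, and set
\[
w(x)=|x|^2-2n\bigl(T-t(x)\bigr).
\]
By \eqref{hyp}, $w$ vanishes to infinite order at the origin. We will show that $w=0$ on the level sets of $t$ near the origin as long as they are star-shaped, and then that this persists up to the boundary.

We first fix notation. Write $r=|x|$ and $\sigma=T-t(x)$. Near a point where $\nabla t\ne0$, the level set $M$ of $t$ is a smooth hypersurface with unit normal $\nu=-\nabla t/|\nabla t|$, second fundamental form $A(Y,Z)=\nabla_Y\nu\cdot Z$, and mean curvature $H=\dv\nu$. Equation \eqref{lse} says that $H=1/|\nabla t|$. A subscript $M$ marks operators intrinsic to the level set. Split the position vector into normal and tangential parts:
\[
x=h\nu+X,\qquad h=x\cdot\nu.
\]
Differentiating along $M$ gives
\begin{equation}\label{basic}
\nabla_M w=2X,\qquad \dv_M X=n-Hh,\qquad X\cdot\nabla_M h=A(X,X).
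\end{equation}
Let $\partial_\tau$ denote differentiation along the vector field $\nabla t/|\nabla t|^2=-H\nu$, which moves the level sets by mean curvature. Since $\partial_\tau t=1$, we have $\partial_\tau w=2(n-Hh)$. By \eqref{basic}, this is the heat equation
\begin{equation}\label{heat}
\partial_\tau w=\Delta_M w.
\end{equation}

Two coefficients will appear when we differentiate the energy of $w$. One is $H^2$. The other, defined where $h>0$, is
\[
K=\frac{2H}{r}+\frac{2\dv_M(HX)}{r+h}.
\]
The first lemma says that near the origin they are close to their values for the ball.

\medskip
\begin{lemma}\label{coeff}
For all small $x\neq0$ we have $x\cdot\nabla t<0$. Moreover, as $x\to0$,
\begin{equation}\label{est}
H^2=\frac{n}{2\sigma}+O(\sigma^{-1/2}),\qquad K=\frac1\sigma+O(\sigma^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
We have $w=O(r^4)$, and by (R) the gradient $\nabla w$ has a Lipschitz constant $L$ near the origin. For any unit vector $e$, Taylor's formula gives
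\[
r^2\,|\nabla w(x)\cdot e|\leq |w(x+r^2e)|+|w(x)|+Lr^4=O(r^4).
\]
Thus $\nabla w=O(r^2)$, that is, $\nabla t=-x/n+O(r^2)$. This proves the first assertion. It also gives $\nu=x/r+O(r)$ and
\[
H=\frac nr\bigl(1+O(r)\bigr),\qquad h=r\bigl(1+O(r)\bigr),\qquad X=O(r^2).
\]
Since $H=1/|\nabla t|$, property (R) yields $|\nabla_M H|\leq H^2|\nabla^2t|=O(r^{-2})$. Hence
\[
\dv_M(HX)=H(n-Hh)+X\cdot\nabla_M H=O(1).
\]
It follows that $H^2=n^2/r^2+O(1/r)$ and $K=2n/r^2+O(1/r)$. Substituting $2n\sigma=r^2-w=r^2(1+O(r^2))$ gives \eqref{est}.
\end{proof}

Theorem \ref{main} will follow from a local statement. We write $B_a=\{|x|<a\}$ and $\overline B_a=\{|x|\le a\}$ for $a\geq0$.

\medskip
\begin{theorem}\label{local}
Under the hypotheses of Theorem \ref{main}, with $x_0=0$, suppose that $a>0$, that $\overline B_a\subset\Omega$, and that $x\cdot\nabla t<0$ for $0<|x|\leq a$. Let $\tau_a=\max_{|x|=a}t$. Then $w=0$ on the open set $U=\{x\in B_a: t(x)>\tau_a\}$.
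\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{local}]
Let $\rho\geq0$ be the largest number such that $B_\rho\subset\Omega$ and $w=0$ on $B_\rho$. Suppose that $\overline B_\rho\subset\Omega$. Then the hypothesis of Theorem \ref{local} holds for some $a>\rho$: if $\rho=0$ this is Lemma \ref{coeff}, and if $\rho>0$ it holds because $\nabla t$ is continuous and equals $-x/n$ on $\overline B_\rho$. In $\overline B_a$ the function $t$ decreases strictly along rays from the origin, so $\tau_a<T-\rho^2/(2n)=\min_{\overline B_\rho}t$. The open set $U$ therefore contains $\overline B_\rho$, and with it a larger ball. This contradicts the choice of $\rho$.

Hence $\rho>0$ and the sphere $\partial B_\rho$ meets $\partial\Omega$. By continuity $t$ equals the constant $T-\rho^2/(2n)$ on this sphere, so the constant is zero. Since $t>0$ in $\Omega$, the sphere is disjoint from $\Omega$. As $\Omega$ is connected, $\Omega=B_\rho$, with $\rho=\sqrt{2nT}$ and $w\equiv0$.
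\end{proof}

To prove Theorem \ref{local} we need one identity, which removes the second fundamental form from the computation.

\medskip
\begin{lemma}\label{parts}
On a closed hypersurface $M$ with $h>0$,
\[
2\int_M H\,A(X,X)=\int_M K\,|X|^2.
\]
\end{lemma}

\begin{proof}
By \eqref{basic} and $\nabla_M r=X/r$, we have $A(X,X)=|X|^2/r-X\cdot\nabla_M(r-h)$. Multiply by $H$ and integrate by parts:
\[
\int_M H\,A(X,X)=\int_M\frac{H}{r}\,|X|^2+\int_M(r-h)\dv_M(HX).
\]
Finally, $r-h=|X|^2/(r+h)$ because $r^2=h^2+|X|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
For $\tau_a<\tau<T$, the set $M_\tau=\{x\in B_a:t(x)=\tau\}$ meets each ray from the origin exactly once, transversally. So it is a smooth closed hypersurface with $h>0$, and $\sigma=T-\tau$ on it. These hypersurfaces fill $U\setminus\{0\}$, move with velocity $-H\nu$, and shrink to the origin as $\tau\to T$. Their metrics and area elements obey the first variation formulas
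\[
\partial_\tau g=-2HA,\qquad \partial_\tau\, d\mu=-H^2\,d\mu.
\]
With all integrals taken over $M_\tau$, define
\[
I(\tau)=\int w^2,\qquad D(\tau)=\int|\nabla_M w|^2=-\int w\,\Delta_M w.
\]
We must show that $I\equiv0$. The area of $M_\tau$ is decreasing and $r^2/\sigma\to2n$ as $\tau\to T$, so \eqref{hyp} gives
\begin{equation}\label{decay}
I(\tau)=O(\sigma^N)\quad\text{as }\tau\to T,\text{ for every }N.
\end{equation}

By \eqref{heat}, $\partial_\tau|\nabla_M w|^2=2\nabla_M w\cdot\nabla_M\Delta_M w+2HA(\nabla_M w,\nabla_M w)$. Since $\nabla_M w=2X$, Lemma \ref{parts} applies to the last term, and we obtain
\begin{equation}\label{derivs}
I'=-2D-\int H^2w^2,\qquad
D'=-2\int(\Delta_M w)^2+\int(K-H^2)\,|\nabla_M w|^2.
\end{equation}

Suppose that $I(\tau_1)>0$ for some $\tau_1\in(\tau_a,T)$. Let $[\tau_1,\tau_2)\subset[\tau_1,T)$ be the maximal interval on which $I>0$. There is a constant $C$ such that
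\begin{equation}\label{unif}
\Bigl|H^2-\frac n{2\sigma}\Bigr|\leq \frac{C}{\sqrt\sigma},\qquad \Bigl|K-\frac1\sigma\Bigr|\leq \frac{C}{\sqrt\sigma}\qquad\text{on }M_\tau,\quad \tau_1\leq\tau<T,
\end{equation}
by Lemma \ref{coeff} for $\tau$ near $T$ and by compactness for the remaining $\tau$. On $[\tau_1,\tau_2)$ consider the frequency $Q=D/I$. From \eqref{derivs},
\[
Q'=\frac{2}{I^2}\left(D^2-I\int(\Delta_M w)^2\right)+\frac1I\int(K-H^2)\,|\nabla_M w|^2+\frac QI\int H^2w^2.
\]
The first term is nonpositive by the Cauchy--Schwarz inequality. Applying \eqref{unif} to the other two gives
\[
Q'\leq\Bigl(\max_{M_\tau}K-\min_{M_\tau}H^2+\max_{M_\tau}H^2\Bigr)Q\leq\Bigl(\frac1\sigma+\frac{3C}{\sqrt\sigma}\Bigr)Q.
\]
Since $\sigma'=-1$, this says that $\sigma e^{6C\sqrt\sigma}Q$ is nonincreasing. In particular $\sigma Q$ is bounded on $[\tau_1,\tau_2)$. So is $\sigma H^2$, and therefore \eqref{derivs} gives a constant $m$ with
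\[
-(\log I)'\leq 2Q+\max_{M_\tau}H^2\leq\frac m\sigma.
\]
Integrating,
\[
I(\tau)\geq I(\tau_1)\left(\frac{T-\tau}{T-\tau_1}\right)^m\qquad\text{for }\tau_1\leq\tau<\tau_2.
\]
If $\tau_2<T$, this gives $I(\tau_2)>0$, contrary to the maximality of $\tau_2$. If $\tau_2=T$, it contradicts \eqref{decay}. Hence $I\equiv0$, and $w=0$ on $U$.
\end{proof}

\begin{thebibliography}{CGG91}

\bibitem[AN67]{AN67}
S. Agmon and L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

\bibitem[BL22]{BL22}
J. Baldauf and T.-K. Lee, \emph{Parabolic frequency for the mean curvature flow}, arXiv:2210.14286.

\bibitem[CGG91]{CGG91}
Y.-G. Chen, Y. Giga and S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. \textbf{33} (1991), 749--786.

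\bibitem[CM16]{CM16}
T. H. Colding and W. P. Minicozzi II, \emph{Differentiability of the arrival time}, Comm. Pure Appl. Math. \textbf{69} (2016), 2349--2363; arXiv:1501.07899.

\bibitem[CM20]{CM20}
T. H. Colding and W. P. Minicozzi II, \emph{Parabolic frequency on manifolds}, arXiv:2002.11015.

\bibitem[DH25]{DH25}
J. M. Daniels-Holgate and O. Hershkovits, \emph{How close is too close for singular mean curvature flows?}, arXiv:2503.11522.

\bibitem[Ec04]{Ec04}
K. Ecker, \emph{Regularity Theory for Mean Curvature Flow}, Birkh\"auser, Boston, 2004.

\bibitem[ES91]{ES91}
L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. \textbf{33} (1991), 635--681.

\bibitem[Gh25]{Gh25}
S. Ghosh, \emph{Decay order bound for mean curvature flow near compact singularities}, arXiv:2511.15297.

\bibitem[Hu84]{Hu84}
G. Huisken, \emph{Flow by mean curvature of convex surfaces into spheres}, J. Differential Geom. \textbf{20} (1984), 237--266.

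\bibitem[HZ25]{HZ25}
Y. Huang and X. Zhao, \emph{On the rate of convergence of cylindrical singularity in mean curvature flow}, arXiv:2510.23499.

\bibitem[MS23]{MS23}
R. Martin-Hagemayer and N. Sesum, \emph{On the rate of convergence of the rescaled mean curvature flow}, arXiv:2302.06742.

\bibitem[Po96]{Po96}
C.-C. Poon, \emph{Unique continuation for parabolic equations}, Comm. Partial Differential Equations \textbf{21} (1996), 521--539.

\bibitem[St20]{St20}
N. Strehlke, \emph{A unique continuation property for the level set equation}, Int. Math. Res. Not. IMRN (2020); arXiv:1806.00389.

\end{thebibliography}

\end{document}
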